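\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{No-harm equilibrium and Pareto optimality:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Hargreaves Heap and Ismail says that every Pareto optimal profile is a no-harm equilibrium outcome for some initial reference point, and that every no-harm equilibrium outcome is Pareto optimal. I prove the first claim in a few lines. The second is false as stated: it fails in a $2\times2\times2$ game, because the rule limiting repeated decisions can close every route to a better outcome. I give short proofs that it holds for two players under the original rules, and for any number of players when repetitions are counted separately for each reference point.
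\end{abstract}

\section{Introduction}

\begin{quote}
``The only freedom which deserves the name, is that of pursuing our own good in our own way, so long as we do not attempt to deprive others of theirs, or impede their efforts to obtain it.'' \citep{mill}
\end{quote}

Does freedom of this kind lead to efficient outcomes? \citet{hhi}, henceforth HHI, study the question in a model where players take turns to revise an action profile, subject to a no-harm principle (NHP). They call their solution a no-harm equilibrium (NHE). Their main result, Theorem 3 of their paper, makes two claims about every finite game with strict preferences.
\begin{itemize}
\item[(A)] Each Pareto optimal profile is the NHE outcome from some initial reference point, the same one for all repetition limits $k$ and player functions $I$.
\item[(B)] The NHE outcome is Pareto optimal, whatever the initial reference point, $k$ and $I$.
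\end{itemize}

My aim is a simpler proof of this result. I cannot give one for the statement exactly as printed, because (B) is false for three players (Theorem~\ref{thm:counter}). One amendment to the model restores it: count repeated decisions separately for each reference point. Then (A) and (B) hold for all games, reference points, limits and player functions, and they follow from two short lemmas (Theorem~\ref{thm:main}). With no amendment, the same lemmas give (A) in full and (B) for two players (Theorem~\ref{thm:original}).

Section~\ref{sec:sketch} describes the argument informally and section~\ref{sec:model} sets out the model. Section~\ref{sec:results} contains the results, and section~\ref{sec:ill} presents two examples. Section~\ref{sec:disc} relates the argument to earlier work, and section~\ref{sec:conc} concludes. The counterexample is verified in the Appendix.

\section{An informal sketch of the argument and the difficulty}
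\label{sec:sketch}

A player may move to another profile, pass, or stay. Staying makes the current profile the reference point, and is permitted only if nobody else loses by the change. A player who always passes therefore never falls below the reference point.

It follows that, once the reference point is $b$, equilibrium play ends either at $b$ or at a profile that everyone prefers. On the question of whether to improve on $b$, the players have a common interest. If there is any open route to an improvement, backward induction delivers one. So $b$ can be the outcome only if no such route is open.

The difficulty is that routes can close. To keep the game finite, HHI allow each move to be made at most $k$ times. Moves spent before $b$ became the reference point, when interests still conflicted, may separate $b$ from every better profile. The counterexample shows that this happens in equilibrium. The amendment prevents it.

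\section{The model}
\label{sec:model}

\subsection{The setup}

Everything here is HHI's, except for renewed counting. Let $G=(A_i,u_i)_{i=1}^n$ be a finite game, with each $u_i$ one-to-one on $A=\prod_i A_i$. Write $a\succeq b$ if $u_i(a)\ge u_i(b)$ for all $i$, and $a\succ b$ if in addition $a\ne b$. Thus $\succ$ is Pareto dominance, and $a\succ b$ means that \emph{every} player strictly prefers $a$.

Given $a_0\in A$, an integer $k\ge1$ and a player function $I$, the following game of perfect information is played from a root $x_0$.

\paragraph{Player function.} $I$ names the active player at each node and may depend on the whole history. The only requirement is that, along any path from the root, no player has had two more turns than another. Equivalently, play is divided into \emph{rounds} of $n$ turns, and each player has one turn in each round.

\paragraph{States and reference points.} Each node $x$ has a \emph{state} $s\in A$ and a \emph{reference point} $r(x)\in A$. Both are $a_0$ at the root. The active player $i$ may \emph{pass}, which changes neither, or choose an action $a_i\in A_i$. If $a_i\ne s_i$ she \emph{moves}, and the state becomes $(a_i,s_{-i})$. If $a_i=s_i$ she \emph{stays}, and the reference point becomes $s$.

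\paragraph{Terminal nodes.} Play ends when a player stays and the most recent earlier stay was made at the same state by another player. It also ends after $n$ consecutive passes, one by each player. The \emph{outcome} is the final reference point.

\paragraph{Repetition.} Passing is always available. An action is available to a player if she has chosen it fewer than $k$ times
\begin{itemize}
\item at earlier nodes with the current state (\emph{cumulative counting}, HHI's rule); or
\item at earlier nodes with the current state and the current reference point (\emph{renewed counting}, the amendment).
\end{itemize}
Under either rule the number of moves and stays on a path is bounded, and a round of passes ends play. The tree is therefore finite.

\subsection{The no-harm equilibrium}

\begin{definition}
A stay by player $i$ at a node $x$ with state $s$ is \emph{harmless} if $u_j(s)\ge u_j(r(x))$ for all $j\ne i$. The NHP deletes all other stays from the tree. An \emph{NHE} is a pure subgame perfect equilibrium of the game that remains.\footnote{HHI keep the whole tree and restrict strategies instead. No profile of restricted strategies reaches a deleted node, so the equilibrium outcomes are the same.}
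\end{definition}

From now on, nodes are those of the remaining game.

\section{Existence, uniqueness, and efficiency}
\label{sec:results}

Define the \emph{value} $v(x)\in A$ by backward induction \citep{kuhn}. At a terminal node, $v(x)=r(x)$. Elsewhere, $v(x)$ is the active player's favourite among the values of the immediate successors. This favourite is unique because preferences are strict. Hence an NHE exists, and every NHE yields $v(x)$ in the subgame at $x$. The NHE outcome is $v(x_0)$, and $v$ is constant along an equilibrium path.

The next two lemmas hold under both counting rules.

\begin{lemma}
\label{lem:floor}
At every node $x$, $v(x)\succeq r(x)$.
\end{lemma}

\begin{proof}
Suppose player $i$ always passes from $x$ onwards. Every later stay is then made by someone else, so it does not lower $i$'s utility at the reference point. She thus secures $u_i(r(x))$, and in equilibrium she does at least as well.
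\end{proof}

The \emph{direct route} from a node to a profile $a$ is the following play. While the state $s$ differs from $a$, the active player $i$ moves to $a_i$ if $s_i\ne a_i$ and passes otherwise. Once the state is $a$, the active player stays and the route stops. The route is \emph{open} if the counting rule allows each of its decisions.

\begin{lemma}
\label{lem:route}
Let $x$ be the root or a non-terminal node reached by a stay, and let $a\succ r(x)$. If the direct route from $x$ to $a$ is open, then $v(x)\succ r(x)$.
\end{lemma}

\begin{proof}
Put $b=r(x)$. Passes cannot end the game along the route: $x$ does not follow a pass, and at any state other than $a$ some player would move. Every player gets a turn, so the route reaches $a$. Its only stay is its last decision, and this is harmless because $a\succ b$.

Let $x=y_0,\dots,y_m$ be the nodes of the route. Then $r(y_m)=a$, and $r(y_t)=b$ for $t<m$. By Lemma~\ref{lem:floor}, $v(y_m)\succeq a\succ b$. If $v(y_{t+1})\succ b$, the player active at $y_t$ can do better than $b$. So $v(y_t)\ne b$, and Lemma~\ref{lem:floor} gives $v(y_t)\succ b$. By induction, $v(y_0)\succ b$.
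\end{proof}

\begin{theorem}[Efficiency]
\label{thm:main}
Under renewed counting, for every $G$, $a_0$, $k$ and $I$, the NHE outcome is Pareto optimal, and it equals $a_0$ if $a_0$ is Pareto optimal. Thus (A) and (B) both hold.
\end{theorem}

\begin{proof}
Let $b=v(x_0)$. Lemma~\ref{lem:floor} gives $b\succeq a_0$, so $b=a_0$ if $a_0$ is Pareto optimal.

For arbitrary $a_0$, let $x$ be the first node on an equilibrium path with $r(x)=b$. It is the root or is reached by the first stay at $b$, so it is not terminal. No decision has yet been taken with reference point $b$, and a direct route repeats no move or stay. Hence every direct route from $x$ is open. Since $v(x)=b=r(x)$, Lemma~\ref{lem:route} shows that there is no $a\succ b$.
\end{proof}

\subsection{Discussion of the counting rule}

Much of this survives under HHI's own rule.

\begin{theorem}[The original rules]
\label{thm:original}
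Under cumulative counting, for every $G$, $a_0$, $k$ and $I$, the NHE outcome $b$ has the following properties.
\begin{itemize}
\item[(i)] $b\succeq a_0$, with equality if and only if $a_0$ is Pareto optimal.
\item[(ii)] Any $a\succ b$ differs from $b$ in the actions of at least three players.
\end{itemize}
Thus (A) always holds, and (B) holds in two-person games.
\end{theorem}

\begin{proof}
All direct routes from the root are open, so (i) follows from the two lemmas at $x_0$.

For (ii), fix an equilibrium path. Let $c\succeq b$ be a state that occurs on it, first at node $y$. This node is the root or follows a move, so it is not terminal. Its active player $i$ may stay, since nobody has stayed at $c$ and $c\succeq b=v(y)\succeq r(y)$. Staying leads to a non-terminal node $x$, and Lemma~\ref{lem:floor} gives
\[
u_i(b)=u_i(v(y))\ge u_i(v(x))\ge u_i(c)\ge u_i(b).
\]
Hence $v(x)=c=b$. In particular, no $a\succ b$ occurs as a state on the path.

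The outcome $b$ does occur, so take $c=b$. This gives a node $x$ with $v(x)=r(x)=b$, before which no move has left $b$ and no $a\succ b$ has been visited. Suppose some $a\succ b$ differs from $b$ in at most two actions. Each move on the direct route from $x$ to $a$ then leaves $b$ or enters $a$. These moves and the stay at $a$ are all unused, so the route is open. This contradicts Lemma~\ref{lem:route}.
\end{proof}

The number three in (ii) cannot be raised, however large $k$ is.

\begin{theorem}[Inefficiency]
\label{thm:counter}
Under cumulative counting, there are a $2\times2\times2$ game and an initial reference point such that, for every $k\ge1$, some player function makes the NHE outcome Pareto dominated. Thus (B) is false under HHI's rules.
\end{theorem}

Section~\ref{sec:three} gives the game and the idea. The Appendix gives the proof.

\section{Illustrations}
\label{sec:ill}

\subsection{The Prisoners' Dilemma}

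Mutual cooperation is the only profile that dominates mutual defection. By Lemma~\ref{lem:route} at the root, it is the NHE outcome from mutual defection, for all $k$ and $I$ and under either counting rule. The other three profiles are Pareto optimal, so by Lemma~\ref{lem:floor} each is the NHE outcome when play starts there.

\subsection{A three-person counterexample}
\label{sec:three}

Each player has two actions, written $0$ and $1$. Table~\ref{tab:game} gives the pay-offs. The initial reference point is $c_0$. The \emph{owner} of a state, where there is one, is the player who prefers it to $a$.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
State & Actions & Pay-offs & Owner\\
\midrule
$b$   & $000$ & $6,5,5$ & \\
$c_0$ & $100$ & $1,1,1$ & \\
$c_1$ & $110$ & $4,4,8$ & 3\\
$c_2$ & $010$ & $3,7,4$ & 2\\
$c_3$ & $011$ & $8,2,2$ & 1\\
$c_4$ & $001$ & $5,3,7$ & 3\\
$c_5$ & $101$ & $2,8,3$ & 2\\
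$a$   & $111$ & $7,6,6$ & \\
\bottomrule
\end{tabular}
\caption{The game of Theorem~\ref{thm:counter}. The outcome is $b$, although $a\succ b$.}
\label{tab:game}
\end{table}

The states $c_0,\dots,c_5$ form a hexagon in the cube, and every path from $b$ to $a$ uses one of its edges. With a suitable order of turns, the players go round the hexagon $k$ times in each direction. A player who pauses at an owned state hands it to its owner, and so does worse than $b$. When the tour is over, every edge of the hexagon is exhausted. Profile $a$ is then out of reach, and the players settle on $b$.

\section{Discussion}
\label{sec:disc}

\subsection{The original proof}

HHI's argument is the only earlier one that I know of, and I take three ideas from it. They observe that passing protects a player, they look at the node where the outcome first becomes the reference point, and they construct the direct route.

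The simplification comes from stating the first observation for all players at all nodes, as Lemma~\ref{lem:floor}. Claim (A) is then immediate, with no separate treatment of players who do and do not stay. The same lemma turns one player's gain into everyone's gain, which is the whole induction in Lemma~\ref{lem:route}. Working with values also removes the need to construct a second equilibrium.

The remaining part of HHI's proof, in Step 2 of their Appendix, argues that the direct route cannot overlap the equilibrium path, because a player at a common state would gain by heading for $a$. This step fails. At the earlier visit the reference point need not be $b$, so nothing protects that player from an outcome worse than $b$. In Table~\ref{tab:game}, equilibrium play visits $c_1$, from which player 3 could move to $a$. But if player 1 passes to let her do so, player 3 keeps $c_1$, and player 1 receives $4$ instead of $6$. Renewed counting makes this step unnecessary.

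\subsection{Related frameworks in the literature}

HHI's sequential game builds on the Theory of Moves of \citet{brams}. In that framework, which has no NHP, \citet{bi} prove that at least one nonmyopic equilibrium is Pareto optimal. Viewing moves as directed edges that are used up, as in the counterexample, is familiar from the game of Geography \citep{schaefer}. None of the proofs here uses a result from these works.

\section{Conclusion}
\label{sec:conc}

The NHP guarantees each player the reference point, and so gives the players a common interest in improving on it. Efficiency follows if improvements remain within reach. Under HHI's repetition rule this is assured for two players but not for three. Under renewed counting it is assured for any number.

The counterexample varies the order of turns with the history, as HHI's model expressly permits. I have not settled whether (B) holds under cumulative counting when three or more players act in a fixed rotation.

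\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:counter}}

Take the game in Table~\ref{tab:game}, with $a_0=c_0$ and any $k\ge1$. Two properties of the pay-offs are used.
\begin{itemize}
\item[(P1)] Each player ranks her own states first, then $a$, then $b$, then the states owned by others, and $c_0$ last.
\item[(P2)] Player 1 prefers each state of player 3 to each state of player 2.
\end{itemize}

\paragraph{Step 1: the player function.}
The \emph{tour} consists of the following rounds, for $j=0,\dots,4k-1$. Each arrow is labelled with the player who moves.
\[
\begin{array}{lcc}
 & j\text{ even} & j\text{ odd}\\[3pt]
\text{forward, } j<2k: &
c_0\xrightarrow{2}c_1\xrightarrow{1}c_2\xrightarrow{3}c_3 &
c_3\xrightarrow{2}c_4\xrightarrow{1}c_5\xrightarrow{3}c_0\\[3pt]
\text{backward, } j\ge 2k: &
c_0\xrightarrow{3}c_5\xrightarrow{1}c_4\xrightarrow{2}c_3 &
c_3\xrightarrow{3}c_2\xrightarrow{1}c_1\xrightarrow{2}c_0
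\end{array}
\]
The tour uses each of the twelve moves along the hexagon exactly $k$ times, so the counting rule allows it.

Certain nodes at which a round begins are \emph{checkpoints}, and each checkpoint has a \emph{stage}. They are defined together with $I$. The root is a checkpoint of stage $0$.
\begin{enumerate}
\item The round that begins at a checkpoint of stage $j$ has order $2,1,3$ if $j<2k$, order $3,1,2$ if $2k\le j<4k$, and order $2,3,1$ if $j=4k$. There is one exception: if $j<2k$ is even and player 2 does not move, the order is $2,3,1$.
\item If $j<4k$ and all three players move in this round, it leads to a checkpoint of stage $j+1$.
\item If $j$ is even, $2k\le j<4k$, nobody moves in this round and play continues, it leads to another checkpoint of stage $j$.
\item There are no other checkpoints. Any round that does not begin at a checkpoint is opened by the owner of the current state, or by player 1 if there is no owner. The other two follow in increasing order.
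\end{enumerate}
Every round gives each player one turn, so $I$ is admissible. At a checkpoint of stage $j$, the reference point is $c_0$, and the moves made so far are exactly those of the first $j$ rounds of the tour.

\paragraph{Step 2: owners.}
Consider a non-terminal node with reference point $c_0$. Nobody has yet stayed at another state, since a later stay at $c_0$ would have been harmful. A stay at any state other than $c_0$ is therefore available, and it is harmless by (P1).

Suppose the state at this node is owned by $i$. By Lemma~\ref{lem:floor} and (P1), a stay leads to a value owned by $i$. Also by (P1), whenever an active player can obtain a value that she owns, she owns the value of her node. This gives the following fact.
\begin{itemize}
\item[(O)] At a node with reference point $c_0$ and a state owned by $i$, the value after a stay is owned by $i$. If $i$ is active, she owns the value of the node itself.
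\end{itemize}

I now show that every checkpoint has value $b$, by backward induction in the finite tree. Fix a checkpoint of stage $j$ and assume the claim for all checkpoints that follow it.

\paragraph{Step 3: the case $j=4k$.}
The state is $c_0$ and all moves along the hexagon are exhausted. Only $c_0$, $b$, $c_2$ and $c_4$ can still be reached, and player 1 likes $b$ best among these. Players 2 and 3 act first and cannot move. Either they end the game with outcome $c_0$, or player 1 becomes active at $c_0$. In the latter case she can move to $b$, open the next round and stay. By Lemma~\ref{lem:floor}, her node has value $b$.

The checkpoint follows a move, so passes by players 2 and 3 do not end the game. Both prefer $b$ to $c_0$. The checkpoint therefore has value $b$.

\paragraph{Step 4: the case $j<4k$.}
The three moves of round $j$ of the tour lead to a checkpoint, which has value $b$. It suffices to show that, at each of the three nodes where these moves are made, passing or staying gives the active player nothing better than $b$. There are three cases.

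\emph{(a) The state is not $c_0$.} By inspection of the tour, the state is owned by someone other than the active player. The previous decision was a move, so a pass does not end the game. After a pass the owner is active. Within a round this can be read from the tour: player 1 is next at $c_3$, player 3 is next at $c_1$ and $c_4$ going forward, and player 2 is next at $c_5$ and $c_2$ going backward. At the end of a round it follows from rule 4. By (O), both passing and staying give a value owned by another player. For the active player this is worse than $b$.

\emph{(b) The state is $c_0$ and $j<2k$.} Suppose player 2 passes or stays. All earlier decisions were moves, so play continues, with player 3 and then player 1. No backward move has been used, so player 3 can move to $c_5$. Consider player 1's choice there. If she moves to $c_4$, player 3 opens the next round and owns the value, by (O). If she stays, or passes and lets player 2 open the next round, then player 2 owns the value, again by (O). By (P2), player 1 moves. Thus player 3 can obtain a value that she owns, and so she owns the value that follows player 2's pass or stay. For player 2 this is worse than $b$.

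\emph{(c) The state is $c_0$ and $j\ge2k$.} Suppose player 3 passes or stays. Either the game ends with outcome $c_0$, or player 1 is next. If player 1 moves to $b$, player 2 can make the unused move to $c_2$ and open the next round, so by (O) player 2 owns the value. If player 1 does not move, then player 2 cannot move either, because the forward moves are exhausted. The game then ends with outcome $c_0$ or reaches a later checkpoint, whose value is $b$. So the value that follows player 3's pass or stay is $c_0$, $b$ or a state owned by player 2. Player 3 prefers none of these to $b$.

\medskip
This completes the induction. The root is a checkpoint, so the NHE outcome is $b$. Its pay-offs $(6,5,5)$ are strictly below the pay-offs $(7,6,6)$ of $a$. \qed

\end{document}
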